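\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\PSh}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ab}{Ab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[subsection]
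\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Finitely Coherent Stable $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harpaz has shown that the degeneracies of a complete Segal space can be recovered from its faces. We prove that for stable $\infty$-categories all but finitely many of the faces can be recovered as well. A stable $\infty$-category which is presentable or countably generated is determined by its spaces of objects, morphisms and composable pairs, with no associativity data at all. Conversely, a countably generated stable category which is coherent only up to level $6$ agrees up to level $3$ with a stable $\infty$-category, and the same holds for exact functors.
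\end{abstract}

\tableofcontents

\section*{Introduction}

Associativity in an $\infty$-category is an infinite hierarchy of homotopies, and every model of the theory is largely a device for storing this hierarchy. In Rezk's model~\cite{rez} an $\infty$-category $\C$ is recorded by the spaces $N(\C)_p=\Map([p],\C)$, among which its structure is divided as follows:
\begin{enumerate}
\item $N(\C)_0$ and $N(\C)_1$ are the spaces of \textbf{objects} and \textbf{morphisms}.
\item $N(\C)_2$, with its three face maps, is the \textbf{composition law}.
\item $N(\C)_3$ supplies the \textbf{associator}, $N(\C)_4$ the pentagon, and each further level one more coherence.
\item The degeneracy maps supply the \textbf{units} and their compatibility with all of the above.
\end{enumerate}
Harpaz~\cite{har} proved that the fourth item may be discarded: once units exist, the degeneracies can be rebuilt from the faces in an essentially unique way. This leaves the third item as the only infinite part of the structure. One would like to know whether it can be discarded too, or at least cut off after finitely many steps.

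One reason for asking comes from homological algebra. Triangulated categories are an attempt to describe stable homotopy theories by finitely many data and axioms, and the attempt fails in three ways. A triangulated category need not have a model~\cite{mss,rv}, a model need not be unique~\cite{sch,ds}, and an exact functor need not lift to models~\cite{rvn}. A second reason comes from homotopy type theory, where any fixed number of levels of a semi-simplicial object can be written down directly, but the whole tower cannot (see~\cite{ck}).

Consider a semi-simplicial space which stops in dimension $k$ and satisfies the Segal and completeness conditions as far as it goes. We call this a \textbf{$k$-coherent category}. Zero objects, pushouts and pullbacks involve only simplices of small dimension, so it makes sense to ask that a $k$-coherent category be \textbf{stable}. The three questions which Harpaz settles for units then have the following counterparts:
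\begin{enumerate}
\item Does a $k$-coherent category come from an $\infty$-category?
\item Is an $\infty$-category determined by its first $k$ levels?
\item Does a functor which is defined only on the first $k$ levels come from a functor of $\infty$-categories?
\end{enumerate}
No condition constrains the top level, so in (1) and (3) one should allow the last few levels to be altered. With this proviso we show that in the stable world the answer to all three questions is yes, and that the number of levels needed is an absolute constant. Write $X_{\leq k}$ for the first $k$ levels of $X$. We call a stable category \textbf{countably generated} if it is the thick closure of countably many objects.

\begin{main}
Let $k\geq 6$.
\begin{enumerate}
\item If $X$ is a countably generated stable $k$-coherent category, then $X_{\leq k-3}\simeq N(\C)_{\leq k-3}$ for a stable $\infty$-category $\C$.
\item Let $\C$ and $\D$ be stable $\infty$-categories, each of which is countably generated or presentable. For every equivalence $N(\C)_{\leq 2}\simeq N(\D)_{\leq 2}$ there is an equivalence $\C\simeq\D$ which agrees with it on the spaces of objects.
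\item Let $\C$ and $\D$ be stable $\infty$-categories with $\C$ countably generated. Every exact functor $N(\C)_{\leq k}\lrar N(\D)_{\leq k}$ agrees up to level $k-3$ with an exact functor $\C\lrar\D$. Two exact functors which agree up to level $k$ are equivalent.
\end{enumerate}
\end{main}

Countably generated stable $\infty$-categories are therefore classified by a finite list of spaces, maps and homotopies. Their equivalence classes correspond bijectively to those of the $3$-coherent categories which extend to countably generated stable $6$-coherent ones. As a special case of (2), two ring spectra $R$ and $S$ are Morita equivalent if and only if $N(\Perf R)_{\leq 2}\simeq N(\Perf S)_{\leq 2}$. They are equivalent if and only if there is such an equivalence carrying $R$ to $S$.

Stability cannot be dropped: for every $k$ there are inequivalent $\infty$-categories with the same first $k$ levels (Example~\ref{e:unstable}). So we do not obtain a finite description of arbitrary $\infty$-categories. We have not tried to optimize the number $6$.

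At first sight the theorem seems to conflict with the examples cited above, some of which are built from $A_n$-structures that cannot be extended. The difference is that $X_0$ is a \textbf{space} rather than a set. Its loop spaces are the automorphism groups of the objects, and these are fully coherent however small $k$ is. In an additive setting a morphism $f:u\lrar w$ is visible as the automorphism $\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ of $w\oplus u$. One may therefore hope that all the missing coherence is already stored in $X_0$.

To extract it we form the classifying space $B$ of the automorphisms of larger and larger sums $w$ of generators, and pass to an acyclic space $\Psi$ over $B$. Each object $y$ gives a local system $L(y)$ of pointed spaces on $\Psi$, made of the null components of the spaces $\Map(w,y)$. Local systems form an honest $\infty$-category. The heart of the paper is the statement that $L$ is \textbf{fully faithful} on the generators, so that these inherit all higher coherences from the local systems.

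In \S\ref{s:prelim} we set up $k$-coherent categories. In \S\ref{s:local} we construct $L$ and prove full faithfulness, by a homology computation which uses only a bounded amount of coherence. The three parts of the Main Theorem are deduced in \S\ref{s:main}.

\subsection*{Relation to other work}

Harpaz's theorem has been reproved and extended in several models~\cite{ste,hau,old}. All of these results keep the faces in every dimension. Truncated complete semi-Segal objects were studied by Capriotti and Kraus~\cite{ck}, who use them for categories whose mapping spaces have a bounded number of homotopy groups. We impose no such bound. The idea of obtaining coherence from an embedding into a category of spaces appears in work of Cranch~\cite{cra}.

There are other ways of recovering a homotopy theory from less data. A presentable $\infty$-category is determined by its derivator~\cite{ren}, which involves diagrams of all shapes. Certain stable homotopy theories, notably that of spectra~\cite{schw}, are determined by their triangulated categories, for reasons special to each case. Part (2) of the Main Theorem needs only diagrams of shape $[0]$, $[1]$ and $[2]$, and it applies to every presentable stable $\infty$-category.

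The computation in \S\ref{s:local} is a relative of the theorem of Dundas and McCarthy~\cite{dm} identifying stable K-theory with topological Hochschild homology. It is equally close to the comparison between the twisted homology of $GL_\infty$ and functor homology, due to Betley~\cite{bet} and Scorichenko~\cite{sco} (see also~\cite{dv}). Those results concern rings, where all coherence is given in advance, so we cannot quote them and must argue directly. The comparison of $e\oplus e$ with $e\oplus 0$ in Lemma~\ref{l:stable-zero} is Quillen's argument for triangular groups~\cite{qui}. The use of acyclic spaces to carry homotopical information goes back to Kan and Thurston~\cite{kt}.

\section{Preliminaries and overview}\label{s:prelim}

\subsection{Coherent categories}

We work in the $\infty$-category $\Spc$ of spaces, so fibers, limits and colimits are meant in the homotopical sense. A \textbf{family} of simplices or diagrams is a map into the space of all such. A semi-simplicial space is \textbf{$k$-dimensional} if it is empty above dimension $k$, and $X_{\leq k}$ denotes the $k$-skeleton of $X$. We regard $N(\C)$ as a semi-simplicial space, forgetting its degeneracies.

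Suppose that $X$ is $k$-dimensional and satisfies the \textbf{Segal condition}
$$X_p\simeq X_1\times_{X_0}\dots\times_{X_0}X_1\qquad (p\leq k).$$
Then inner horns of dimension at most $k$ have contractible spaces of fillers. The fibers of $X_1\lrar X_0\times X_0$ are the mapping spaces $\Map_X(x,y)$, the space $X_2$ gives a composition law, and $X_3$ gives an associator. An edge is \textbf{invertible} if composing with it on either side induces equivalences on all mapping spaces. We write $X_1^{\inv}\subseteq X_1$ for the space of invertible edges.

\begin{define}
Let $k\geq 3$. A \textbf{$k$-coherent category} is a $k$-dimensional semi-simplicial space $X$ which satisfies the Segal condition and is \textbf{complete}, meaning that the source and target maps $X_1^{\inv}\lrar X_0$ are both equivalences. A \textbf{functor} between $k$-coherent categories is a map of semi-simplicial spaces which preserves invertible edges.
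\end{define}

This is the truncated form of the complete semiSegal spaces of~\cite{har}. For every $\infty$-category $\C$ the skeleton $N(\C)_{\leq k}$ is a $k$-coherent category.

\begin{lem}\label{l:basic}
Let $X$ be a $k$-coherent category.
\begin{enumerate}
\item There is a family of identity edges $X_0\lrar X_1$, so that the sets $\pi_0\Map_X(x,y)$ form a category $\Ho(X)$. Transporting identities identifies paths in $X_0$ with invertible edges.
\item A functor $\varphi:X\lrar Y$ which is fully faithful, i.e., an equivalence on mapping spaces, identifies $X$ with the full subobject of $Y$ spanned by a union of components of $Y_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By completeness there is a family of invertible edges $f:x\lrar x'$ indexed by $x\in X_0$, and hence a family of edges $\id_x$ with $f\circ\id_x\simeq f$. Cancelling $f$ shows that $\id_x\circ g\simeq g$. As $\id_x$ is invertible and idempotent, also $g\circ\id_x\simeq g$. The map $\id:X_0\lrar X_1^{\inv}$ is an equivalence and lifts the diagonal of $X_0$, which gives the last claim.

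(2) The space of invertible edges out of $x$ is the pullback, along $X_0\lrar Y_0$, of the space of invertible edges out of $\varphi(x)$. Both spaces are contractible, so the fiber of $X_0\lrar Y_0$ over $\varphi(x)$ is contractible. The claim now follows from the Segal condition.
\end{proof}

\begin{rem}\label{r:local}
By Lemma~\ref{l:basic} a functor $M:\Ho(X)\lrar\Ab$ defines a local system on $X_0$. A family of edges $f_t:x_t\lrar y_t$, indexed by a space $T$, induces a map of local systems $M(x_t)\lrar M(y_t)$ on $T$. If the $f_t$ are invertible, they define a homotopy between the two maps $x,y:T\lrar X_0$, and $M(f_t)$ is the transport along this homotopy.
\end{rem}

\begin{rem}\label{r:slice}
Let $k\geq4$ and $x\in X_0$. The \textbf{slice} $X_{/x}$ has as $p$-simplices the $(p+1)$-simplices of $X$ with last vertex $x$. Its objects are the edges $e:w\lrar x$, and we write $|e|=w$. The mapping space $\Map_{/x}(e',e)$ is the fiber over $e'$ of
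$$e\circ-:\Map_X(|e'|,|e|)\lrar\Map_X(|e'|,x).$$
An edge of the slice is invertible exactly when its underlying edge is. An invertible edge of $X$ lifts uniquely to the slice once a lift of its source, or of its target, is given. Hence $X_{/x}$ is a $(k-1)$-coherent category.
\end{rem}

\subsection{Limits and stability}

Let $J$ be a finite semi-simplicial set of dimension at most $2$ and $d:J\lrar X$ a diagram. We write $\Cone(d,y)$ for the space of extensions of $d$ to the join $J\star\Delta^0$ which send the cone point to $y$.

\begin{rem}\label{r:cones}
The space $\Cone(d,y)$ is a finite limit indexed by the simplices of $J$. By the Segal condition each term is the mapping space from a vertex of $d$ to $y$. So a functor which induces equivalences on these mapping spaces also induces an equivalence on $\Cone(d,y)$. The dual statement holds for cones with initial vertex $y$.
\end{rem}

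Now let $\dim J\leq 1$. If $\overline d$ is a cone on $d$ with apex $s$, then $\Cone(\overline d,y)\simeq\Map_X(s,y)$. We call $\overline d$ a \textbf{colimit} if $\Cone(\overline d,y)\lrar\Cone(d,y)$ is an equivalence for every $y$, and we define limits dually. We will only need zero objects, finite coproducts and products, pushouts and pullbacks. For $X=N(\C)_{\leq k}$ these are the usual notions.

If $k\geq\dim J+3$, the space of colimit cones on $d$ is empty or contractible. Indeed, given one colimit with apex $s$, the cones on $d$ correspond to the edges out of $s$, and the colimit cones to the invertible ones. Consequently limits and colimits which exist can be formed \textbf{in families}.

\begin{define}
Let $k\geq4$. A $k$-coherent category $X$ is \textbf{stable} if the following hold:
\begin{enumerate}
\item $X$ has a zero object, pushouts and pullbacks, and a square is a pushout if and only if it is a pullback.
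\item $X$ has finite coproducts and products, and $\Ho(X)$ is additive.
\end{enumerate}
A functor is \textbf{exact} if it preserves zero objects and pushouts. A set of objects \textbf{generates} $X$ if every object is obtained from $0$ and their iterated suspensions and loop objects by finitely many pushouts and retracts.
\end{define}

For $\infty$-categories this is the notion of stability of~\cite{ha}, and (2) follows from (1). We include (2) to save a verification. By (2), finite coproducts are also products, and we denote them by $\oplus$.

Each space $\Map_X(u,y)$ is pointed by the composite $u\lrar0\lrar y$. The square defining a suspension $\Sigma v$ amounts to a loop
\begin{equation}\label{e:loop}
\ell\in\Omega\Map_X(v,\Sigma v).
\end{equation}
Its universal property says that $f\mapsto f\circ\ell$ is an equivalence $\Map_X(\Sigma v,y)\simeq\Omega\Map_X(v,y)$. In particular every mapping space is a loop space.

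\subsection{Presheaves}

Let $\fc$ be the left adjoint of $N$, so that $\fc(K)$ is the $\infty$-category freely generated by the semi-simplicial space $K$. If $K$ is $b$-dimensional, a map $K\lrar N(\C)_{\leq b}$ is the same as a functor $\fc(K)\lrar\C$. We write $\PSh(\C)$ for the $\infty$-category of presheaves of spaces on $\C$.

\begin{lem}\label{l:bimodule}
Let $X$ be a $k$-coherent category and $K\lrar X$ a map, where $K$ is $a$-dimensional. If $a+b+1\leq k$, then the mapping spaces of $X$ form a functor
$$\Map_X:\fc(K)^{\op}\times\fc(X_{\leq b})\lrar\Spc .$$
It depends only on $X_{\leq a+b+1}$, and naturally so. For $X=N(\C)_{\leq k}$ it is the restriction of $\Map_\C$.
\end{lem}
\begin{proof}
The $\infty$-category $\fc(K)$ is the localization of the category of simplices of $K$ at the inclusions which preserve the last vertex. To see this, note that both sides commute with colimits in $K$, so we may take $K=\Delta^p$. The functor in question is then $\max$, from the non-empty subsets of $[p]$ to $[p]$, and it has a fully faithful right adjoint. The same holds, with the opposite variance, for first vertices.

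Now consider the spaces $K_p\times_{X_p}X_{p+q+1}$ over $K_p\times X_q$, for $p\leq a$ and $q\leq b$. By the Segal condition the fiber over a pair of simplices is the mapping space from the last vertex of the first to the first vertex of the second. These fibers therefore descend to the two localizations. When $X$ is a nerve this is the usual description of the mapping space functor.
\end{proof}

The next lemma reduces full faithfulness to a statement about generators. Let $\V$ be a small pointed $\infty$-category on which suspension is defined and is an equivalence. We write $\Mod(\V)\subseteq\PSh(\V)$ for the presheaves which send $0$ to a point and suspension squares to pullbacks. This subcategory is closed under limits, it is pointed by the presheaf represented by $0$, and its loop functor is restriction along $\Sigma$. It is therefore stable~\cite[Corollary 1.4.2.27]{ha}.

\begin{lem}\label{l:generators}
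Let $X$ be a stable $k$-coherent category. Let $V$ be a generating set of objects which contains $0$ and is closed under $\Sigma$ and $\Omega$. Let $\V$ be a small $\infty$-category and $h:X_{\leq3}\lrar N(\PSh(\V))_{\leq3}$ a functor such that:
\begin{enumerate}
\item The $h(v)$ with $v\in V$ are, up to equivalence, exactly the representable presheaves.
\item $\Map_X(v,y)\lrar\Map(hv,hy)$ is an equivalence for all $v\in V$ and $y\in X_0$.
\end{enumerate}
Then $\Mod(\V)$ is defined, $h$ is an exact functor to $\Mod(\V)$, and $h$ is fully faithful.
\end{lem}
\begin{proof}
We apply Remark~\ref{r:cones} repeatedly. Testing against representables shows that $h$ preserves terminal objects and pullbacks. Testing against the objects $hy$ shows that $h(0)$ is a zero object of $\V$, that $h$ sends the suspension squares in $V$ to pushouts in $\V$, and that each $hy$ sends these to pullbacks. So $\Sigma$ is an equivalence on $\V$ and $h$ lands in $\Mod(\V)$. As $\Mod(\V)$ is stable, $h$ is exact.

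Consider the objects $x$ for which $\Map_X(x,y)\lrar\Map(hx,hy)$ is an equivalence for all $y$. They include $V$ and are closed under retracts. By exactness and Remark~\ref{r:cones} they are closed under pushouts. Hence they are all the objects.
\end{proof}

\section{Local systems on the stable automorphisms}\label{s:local}

The purpose of this section is to represent the objects of a stable $k$-coherent category $X$ by local systems, and to compute the maps between these. We fix $k\geq6$. We also fix an \textbf{ample sequence} $v_1,v_2,\dots$ of objects of $X$. By this we mean that each equivalence class which occurs in the sequence occurs infinitely often, and that these classes include $0$ and are closed under $\Sigma$ and $\Omega$. Any countable set of objects is contained in an ample sequence.

\subsection{The construction}\label{ss:construction}

Put $w_n=v_1\oplus\dots\oplus v_n$ and let $B_n\subseteq X_0$ be the component of $w_n$. Forming coproducts in families gives maps
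$$s:B_{n-1}\lrar B_n,\qquad s(w)=w\oplus v_n,$$
and we let $B$ be their colimit. Its fundamental group is $\Gamma=\colim_n\Aut_{\Ho(X)}(w_n)$. Since $w_n\oplus w_n\oplus w_n$ is a summand of a later term, the usual proof of Whitehead's lemma shows that $[\Gamma,\Gamma]$ is perfect. Let $B\lrar B^+$ be the plus construction with respect to this subgroup and let $\Psi$ be its fiber. The space $\Psi$ is acyclic. We pull back local systems from $B$ to $\Psi$ without changing notation.

Let $K'$ be the $1$-dimensional semi-simplicial space whose space of vertices is $\coprod_nB_n\sqcup\coprod_n\{v_n\}$. For each $n\geq1$ it has two copies of $B_{n-1}$ as edges, one running from $w$ to $s(w)$ and one from $v_n$ to $s(w)$. The coproduct inclusions define a map $K'\lrar X$. It extends uniquely to the $2$-dimensional cone
$$K=K'\star\Delta^0\lrar X$$
with cone point $0$.

Let $P$ be a presheaf on $\fc(K_{\leq1})$ such that $P(0)$ is contractible. The edges to $0$ give each value of $P$ a base point, and we write $P(w)_0$ for its component. Suppose that restriction gives equivalences $P(sw)_0\simeq P(w)_0\times P(v_n)_0$. We can then define two local systems of spaces on $B$, whose values at $w\in B_n$ are
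$$L(P)=\colim_m\Big(P(w)_0\times\prod_{n<i\leq m}P(v_i)_0\Big),\qquad \widehat L(P)=P(w)_0\times\prod_{i>n}P(v_i)_0.$$
They are functorial in $P$, and there is a natural map $j:L(P)\lrar\widehat L(P)$. If $P$ is defined on all of $\fc(K)$, then the restriction maps are pointed, so $L(P)$ and $\widehat L(P)$ are local systems of \textbf{pointed} spaces. We write $\Map_\Psi$ and $\Map^*_\Psi$ for the spaces of unpointed and pointed maps between local systems on $\Psi$.

For $P=\Map_X(-,y)$ we simply write $L(y)$ and $\widehat L(y)$. By Lemma~\ref{l:bimodule} we obtain a functor
\begin{equation}\label{e:L}
L:X_{\leq k-3}\lrar N(\Fun(\Psi,\Spc_*))_{\leq k-3}.
\end{equation}

\begin{define}
An \textbf{additive presheaf} on $X$ is a presheaf $P$ on $\fc(X_{\leq2})$ whose values are loop spaces, and which sends invertible edges to equivalences, $0$ to a point and coproducts to products.
\end{define}

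Each $\Map_X(-,y)$ is an additive presheaf. If $P$ is additive, the groups $F_i(w)=\pi_i(P(w)_0)$, for $i\geq1$, form additive functors $\Ho(X)^{\op}\lrar\Ab$.

For any additive functor $F:\Ho(X)^{\op}\lrar\Ab$ let $F^{\fin}\subseteq\widehat F$ be the local systems on $B$ whose values at $w\in B_n$ are
$$F^{\fin}=F(w)\oplus\bigoplus_{i>n}F(v_i),\qquad\widehat F=F(w)\times\prod_{i>n}F(v_i).$$
Then $\pi_iL(P)=F_i^{\fin}$ and $\pi_i\widehat L(P)=\widehat F_i$. Note that the quotient $\widehat F/F^{\fin}$ is a \textbf{constant} local system.

\subsection{Null maps and transvections}

For the rest of this section we fix $m$ and put $x=\Sigma v_m$. Up to equivalence, every term of the ample sequence is of this form. We will study the total space of $L(x)$, which is built from objects of the slice $X_{/x}$.

Write $z(u)$ for the zero map $u\lrar x$. The object $o=z(0)$ is initial in the slice. The space $\Map_{/x}(z(u),e)$ is the space of cones from $u$ to $|e|\lrar x\longleftarrow0$. Hence the functor $z:\Ho(X)\lrar\Ho(X_{/x})$ has a right adjoint $\Fib$, given by the pullback. Both $\Fib(e)$ and the counit $\varepsilon:z(\Fib(e))\lrar e$ can be formed in families, and $\Fib(o)=v_m$.

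Coproducts in the slice are computed in $X$. The identity of $e$ and the composite $z(u)\lrar o\lrar e$ define a projection $e\oplus z(u)\lrar e$. Since $|e|\oplus u$ is also a product, Remark~\ref{r:slice} shows that the two projections induce an equivalence
\begin{equation}\label{e:product}
\Map_{/x}(e',e\oplus z(u))\simeq\Map_{/x}(e',e)\times\Map_X(|e'|,u).
\end{equation}
Taking $e'$ of the form $z(u')$ we obtain
\begin{equation}\label{e:fib-sum}
\Fib(e\oplus z(u))\cong\Fib(e)\oplus u.
\end{equation}
If $e$ is null-homotopic, then $e\cong o\oplus z(|e|)$. So in this case the natural sequence
\begin{equation}\label{e:sequence}
0\lrar v_m\lrar\Fib(e)\lrar|e|\lrar0
\end{equation}
is split exact in $\Ho(X)$.

Let $\BB\subseteq X_0$ be the union of the components of all finite sums of terms of the ample sequence. Let $E$ be the space of null-homotopic maps $e:w\lrar x$ with $w\in\BB$. The source map $q:E\lrar\BB$ has connected fibers and the section $z$. We write $E_w$ for the component of $z(w)$. By~\eqref{e:sequence}, $\Fib$ maps $E$ to $\BB$.

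The coproduct gives a map $\mu:E\times E\lrar E$. Iterated coproducts are triple coproducts, so $\mu$ is associative and commutative up to homotopy, compatibly with the inclusions of the summands.

Let $M:\Ho(X)\lrar\Ab$ be an additive functor, so that $M\Fib$ is a local system on $E$. For $u\in\BB$ the map $e\mapsto e\oplus z(u)$ acts on $H_*(E;\ZZ)$. Using the inclusion of the first summand, it also acts on $H_*(E;M\Fib)$. We write both actions as $\alpha\mapsto\alpha\cdot[u]$, and we call a class \textbf{stably zero} if it is killed by some $[u]$. Every $u\in\BB$ is a summand of some $w_n$ with complement in $\BB$. So a class on $E_w$ is stably zero exactly when it dies in the telescope
$$E_w^\infty=\colim_nE_{w\oplus w_n}.$$

\begin{lem}\label{l:stable-zero}\
\begin{enumerate}
\item Every class in the kernel of $q_*:H_*(E;\ZZ)\lrar H_*(\BB;\ZZ)$ is stably zero.
\item Every class in $H_*(E;M\Fib)$ is stably zero.
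\end{enumerate}
\end{lem}
\begin{proof}
Both parts are proved by induction on the degree $d$.

(1) The case $d=0$ is clear, so let $d>0$ and let $\alpha\in H_d(E_w;\ZZ)$ satisfy $q_*\alpha=0$. Consider the three maps $E_w\lrar E_w\times E_w$ given by
$$\delta(e)=(e,e),\qquad\delta'(e)=(e,z(|e|)),\qquad\iota(e)=(z(w),e),$$
and put $\beta=\delta_*\alpha-\delta'_*\alpha-\iota_*\alpha$. This class is killed by both projections and by $q\times q$.

By induction, $q$ induces an isomorphism on the homology of the telescopes in degrees below $d$. By the K\"unneth theorem, a class in $H_d(E^\infty_w\times E^\infty_w;\ZZ)$ which is killed by both projections and by $q\times q$ must then vanish. So $\beta$ dies in the product of the telescopes, and $\mu_*\beta$ is stably zero.

Now use~\eqref{e:product} to define a family of edges $e\oplus e\lrar e\oplus z(|e|)$, whose components are the fold map and the second projection. The underlying edges have matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so they are invertible. Hence $\mu\delta\simeq\mu\delta'$ and $\mu_*\beta=-\alpha\cdot[w]$. It follows that $\alpha$ is stably zero.

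(2) For $e\in E_w$ put $e^+=e\oplus z(\Fib(e))$. By~\eqref{e:fib-sum} we have $\Fib(e^+)\cong\Fib(e)\oplus\Fib(e)$, and we let $j_1,j_2$ be the two inclusions. Together with the map $e\mapsto e^+$ they induce homomorphisms
$$J_1,J_2:H_*(E_w;M\Fib)\lrar H_*(E;M\Fib).$$

Let $\tau$ be the family of endomorphisms of $e^+$ defined as follows. On the first summand $\tau$ is the inclusion. On the second it is the map $z(\Fib(e))\lrar e^+$ whose components under~\eqref{e:product} are $\varepsilon$ and the identity. The underlying matrix of $\tau$ is unipotent, so $\tau$ is invertible. Passing to adjoints we find that $\Fib(\tau)\circ j_2=j_1+j_2$. By Remark~\ref{r:local} the family $\tau$ is a homotopy from the map $e\mapsto e^+$ to itself, whose transport on the coefficients is $M\Fib(\tau)$. Hence $J_2=J_1+J_2$, that is,
$$J_1=0.$$

It remains to replace the varying summand $\Fib(e)$ by a constant one. Let $\BB'$ be the component of $\BB$ containing $\Fib(E_w)$ and choose $u\in\BB'$. For $\alpha\in H_d(E_w;M\Fib)$ consider the class
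$$\beta=(\id,\Fib)_*\alpha-(\id,u)_*\alpha\in H_d(E_w\times\BB';M\Fib),$$
with coefficients pulled back from the first factor. It is killed by the projection to $E_w$. By induction the telescope $E_w^\infty$ has no homology in degrees below $d$. As $\BB'$ is connected, the projection $E_w^\infty\times\BB'\lrar E^\infty_w$ is therefore an isomorphism in degree $d$. So $\beta$ dies in $E_w^\infty\times\BB'$, and its image under $(e,u')\mapsto e\oplus z(u')$ is stably zero. This image is $J_1\alpha-\alpha\cdot[u]=-\alpha\cdot[u]$, so $\alpha$ is stably zero.
\end{proof}

\subsection{Passing to the acyclic space}

The telescope $E^\infty=\colim_nE_{w_n}$ is the total space of $L(x)$ over $B$. Let $E_\Psi$ be its pullback to $\Psi$. We regard $\Psi$ as a subspace of $E_\Psi$ by means of the base points. Let $M^{\fin}\Fib$ be the local system on $E^\infty$ whose value at $e\in E_{w_n}$ is $M\Fib(e)\oplus\bigoplus_{i>n}M(v_i)$. Its homology is $\colim_nH_*(E_{w_n};M\Fib)$.

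\begin{lem}\label{l:acyclic}
The space $E_\Psi$ is acyclic, and $H_*(E_\Psi;M^{\fin}\Fib)=0$.
\end{lem}
\begin{proof}
For a space $T$ over $B$ let $E_T$ be the pullback of $E^\infty$. Let $G_*(T)$ denote either $H_*(E_T,T;\ZZ)$ or $H_*(E_T;M^{\fin}\Fib)$. Lemma~\ref{l:stable-zero} says that $G_*(B)=0$, and we must show that $G_*(\Psi)=0$.

Let $\widetilde B\lrar B$ be the covering with group $A=\Gamma/[\Gamma,\Gamma]$. We claim that $A$ acts trivially on $G_*(\widetilde B)$. A given class comes from the covering of some $E_{w_n}$, with coefficients in $\ZZ$ or $M\Fib$. A given $a\in A$ is represented by an automorphism of some $w_r$. Choose $n'$ so large that $u=v_{n+1}\oplus\dots\oplus v_{n'}$ has $w_r$ as a summand. Then $a$ is also represented by $\id_{w_n}\oplus g$ for an automorphism $g$ of $u$, since conjugate elements have the same class in $A$.

The family $\id_e\oplus z(g)$ is a homotopy from the stabilization map $e\mapsto e\oplus z(u)$ to itself. Its track represents $a$, and it fixes the image of the coefficients. Lifting this homotopy to the coverings shows that $a$ fixes the given class, which proves the claim.

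If $G_d(\widetilde B)$ were the lowest non-zero group, then $G_d(B)$ would be its group of $A$-coinvariants, which is non-zero by the claim. So $G_*(\widetilde B)=0$. Finally, $\Psi$ is the fiber of the map from $\widetilde B$ to the universal cover of $B^+$. By the Serre spectral sequence a lowest non-zero group $G_d(\Psi)$ would be isomorphic to $G_d(\widetilde B)$. Hence $G_*(\Psi)=0$.
\end{proof}

Choose a point of $\Psi$ over $0\in B_0$. The fiber of $L(x)$ at this point has $\Map_X(v_m,x)_0$ as its $m$-th factor. In this way we regard the loop $\ell$ of~\eqref{e:loop} as a loop in $E_\Psi$, based on $\Psi$.

\begin{prop}\label{p:cohomology}
Let $F:\Ho(X)^{\op}\lrar\Ab$ be an additive functor.
\begin{enumerate}
\item $H^*(\Psi;\widehat F)=0$.
\item $H^d(E_\Psi,\Psi;\widehat F)=0$ for $d\neq1$. Evaluating on $\ell$ and projecting to the $m$-th factor gives an isomorphism $H^1(E_\Psi,\Psi;\widehat F)\cong F(v_m)$.
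\item Statement $(2)$ also holds with $F^{\fin}$ in place of $\widehat F$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\widehat F\Fib$ be the local system on $E^\infty$ whose value at $e\in E_{w_n}$ is $F\Fib(e)\times\prod_{i>n}F(v_i)$. We first show that
\begin{equation}\label{e:vanish}
H^*(E_\Psi;\widehat F\Fib)=0.
\end{equation}
If $F=\Hom(M,\QQ/\ZZ)$, this local system is the Pontryagin dual of $M^{\fin}\Fib$, and Lemma~\ref{l:acyclic} applies. Any $F$ embeds in a functor of this form, namely its double dual. Let $F'$ be the quotient. Since $F\mapsto\widehat F\Fib$ is exact, we get
$$H^d(E_\Psi;\widehat F\Fib)\cong H^{d-1}(E_\Psi;\widehat{F'}\Fib).$$
So~\eqref{e:vanish} follows for all $F$ by induction on $d$.

Statement (1) is the case $v_m=0$ of~\eqref{e:vanish}, because then $E_\Psi=\Psi$ and $\Fib(e)=|e|$.

For (2), the sequence~\eqref{e:sequence} gives an exact sequence of local systems
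$$0\lrar\widehat F\lrar\widehat F\Fib\lrar F(v_m)\lrar0$$
whose last term is constant. As $E_\Psi$ is acyclic, \eqref{e:vanish} shows that $H^*(E_\Psi;\widehat F)$ is concentrated in degree $1$, and that the connecting map $\partial:F(v_m)\lrar H^1(E_\Psi;\widehat F)$ is an isomorphism. By (1) we may replace these groups by the relative ones.

It remains to evaluate $\partial f$ on $\ell$. The loop $\ell$ corresponds to an automorphism of $z(v_m)=o\oplus z(v_m)$. Under~\eqref{e:product} its components are the identity of $v_m$ and an edge $z(v_m)\lrar o$. Up to orientation this edge is $\ell$ itself, regarded as a point of $\Map_{/x}(z(v_m),o)\simeq\Omega\Map_X(v_m,x)$. The suspension square is a pullback, so the edge is adjoint to an isomorphism $c:v_m\lrar\Fib(o)$. Hence $\ell$ acts on $\Fib(o)\oplus v_m$ by the matrix $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$. The $m$-th coordinate of $(\partial f)(\ell)$ is therefore $\pm c^*f$, which proves (2).

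Finally, $\widehat F/F^{\fin}$ is constant and both $E_\Psi$ and $\Psi$ are acyclic. So $F^{\fin}$ and $\widehat F$ have the same relative cohomology, which gives (3).
\end{proof}

\subsection{Maps of local systems}

Let $P$ be an additive presheaf. Evaluating a pointed map on $\ell$ and projecting to the $m$-th factor defines a map
$$r:\Map^*_\Psi(L(x),\widehat L(P))\lrar\Omega P(v_m).$$

\begin{prop}\label{p:key}
The maps
$$\Map^*_\Psi(L(x),L(P))\overset{j}{\lrar}\Map^*_\Psi(L(x),\widehat L(P))\overset{r}{\lrar}\Omega P(v_m)$$
are equivalences. So is the forgetful map $\Map^*_\Psi(L(x),\widehat L(P))\lrar\Map_\Psi(L(x),\widehat L(P))$.
\end{prop}
\begin{proof}
Let $\Lambda$ be either $L(P)$ or $\widehat L(P)$. A pointed map $L(x)\lrar\Lambda$ is a section of $\Lambda$ over $E_\Psi$ which extends the base section over $\Psi$. Let $S_i$ be the space of such sections of the fiberwise truncation $\tau_{\leq i}\Lambda$. Evaluation on $\ell$ gives a map of towers
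$$r_i:S_i\lrar\Omega\,\tau_{\leq i}P(v_m)_0.$$
We show by induction that each $r_i$ is an equivalence. For $i=0$ both sides are contractible.

Let $i\geq1$. The fibers of $\Lambda$ are connected and simple. So the obstruction to lifting a point of $S_{i-1}$ to $S_i$ lies in $H^{i+1}(E_\Psi,\Psi;\pi_i\Lambda)$, where $\pi_i\Lambda$ is $F_i^{\fin}$ or $\widehat F_i$. This group vanishes by Proposition~\ref{p:cohomology}. The space of lifts then has homotopy groups $\pi_t=H^{i-t}(E_\Psi,\Psi;\pi_i\Lambda)$, and only $\pi_{i-1}$ can be non-zero. The corresponding fiber in the other tower is a $K(F_i(v_m),i-1)$. On $\pi_{i-1}$ the map between these two fibers is the isomorphism of Proposition~\ref{p:cohomology}. This completes the induction. Passing to the limit shows that $r$ and $r\circ j$ are equivalences.

The space of pointed maps to $\widehat L(P)$ is a fiber of the restriction map from $\Map_\Psi(L(x),\widehat L(P))$ to the space of sections of $\widehat L(P)$ over $\Psi$. The latter is contractible, by the same induction and Proposition~\ref{p:cohomology}(1). This proves the last claim.
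\end{proof}

\begin{cor}\label{c:faithful}
For every term $v$ of the ample sequence and every object $y$, the map
$$\Map_X(v,y)\lrar\Map^*_\Psi(L(v),L(y))$$
induced by~\eqref{e:L} is an equivalence. So is its composite with the map to $\Map_\Psi(L(v),\widehat L(y))$.
\end{cor}
\begin{proof}
We may take $v=x=\Sigma v_m$. The composite of the displayed map with $r\circ j$ is $f\mapsto f\circ\ell$, which is an equivalence by the universal property of the suspension. Now apply Proposition~\ref{p:key}.
\end{proof}

\section{Proof of the main theorem}\label{s:main}

We now deduce the three parts of the Main Theorem in turn, and then discuss its hypotheses.

\subsection{Existence}

\begin{thm}\label{t:existence}
Let $k\geq6$ and let $X$ be a countably generated stable $k$-coherent category. Then there is a stable $\infty$-category $\C$ with $X_{\leq k-3}\simeq N(\C)_{\leq k-3}$.
\end{thm}
\begin{proof}
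Choose an ample sequence containing the generators. Let $\V\subseteq\Fun(\Psi,\Spc_*)$ be the full subcategory spanned by the $L(v_n)$. Composing~\eqref{e:L} with the restricted Yoneda functor gives
$$h:X_{\leq k-3}\lrar N(\PSh(\V))_{\leq k-3}.$$
By Corollary~\ref{c:faithful} this functor satisfies the hypotheses of Lemma~\ref{l:generators}. It is therefore a fully faithful exact functor to the stable $\infty$-category $\Mod(\V)$.

Let $\C\subseteq\Mod(\V)$ be the full subcategory spanned by its image. By Lemma~\ref{l:basic}, $h$ induces an equivalence $X_{\leq k-3}\simeq N(\C)_{\leq k-3}$. Every span or cospan in $\C$ comes from $X$, so $\C$ is closed under pushouts and pullbacks. Hence $\C$ is stable.
\end{proof}

\subsection{Uniqueness}

Recall that a full subcategory $\V\subseteq\C$ is \textbf{dense} if the restricted Yoneda functor $\C\lrar\PSh(\V)$ is fully faithful. A small full subcategory containing a dense one is again dense, by the transitivity of Kan extensions~\cite[\S4.3.2]{htt}.

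\begin{lem}\label{l:dense}
A stable $\infty$-category $\C$ which is countably generated or presentable has a dense subcategory with countably many objects.
\end{lem}
\begin{proof}
In the first case take $0$ and all shifts of the generators, and apply Lemma~\ref{l:generators} to the restricted Yoneda functor. In the second case the $\kappa$-compact objects are dense for some $\kappa$. Let $v$ be the coproduct of a set of representatives for them. The retracts of $v$ then form a dense subcategory. Idempotent completion does not change presheaves, so the full subcategory on $v$ alone is dense.
\end{proof}

\begin{thm}\label{t:uniqueness}
Let $\C$ and $\D$ be stable $\infty$-categories, each having a dense subcategory with countably many objects. Let $\varphi:N(\C)_{\leq2}\lrar N(\D)_{\leq2}$ be an equivalence of semi-simplicial spaces. Then there is an equivalence $\C\simeq\D$ which agrees with $\varphi$ on the spaces of objects.
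\end{thm}
\begin{proof}
Zero objects and coproducts are defined in terms of simplices of dimension at most $2$, so $\varphi$ preserves them. Start with a countable dense set of objects of $\C$ together with the preimage of such a set in $\D$. Close it under the shifts of both categories. This produces an ample sequence $(v_n)$ in $\C$ such that $(\varphi v_n)$ is ample in $\D$, and such that both span dense subcategories. Let $\V\subseteq\C$ be the full subcategory on the $v_n$.

The map $\varphi$ identifies the spaces $B_n$ and $\Psi$, and the diagrams $K_{\leq1}$, attached to the two sequences. Since $\C$ and $\D$ are $\infty$-categories, \S\ref{ss:construction} gives honest functors
$$L_\C,\widehat L_\C:\C\lrar\Fun(\Psi,\Spc),\qquad L_\D,\widehat L_\D:\D\lrar\Fun(\Psi,\Spc),$$
where we have forgotten the base points. The values of these unpointed functors on an object depend only on the presheaf which it represents on $\fc(K_{\leq1})$. By Lemma~\ref{l:bimodule}, with $a=1$ and $b=0$, this presheaf is determined by the $2$-skeleton. So $\varphi$ gives equivalences
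\begin{equation}\label{e:match}
L_\C(y)\simeq L_\D(\varphi y),\qquad\widehat L_\C(y)\simeq\widehat L_\D(\varphi y),
\end{equation}
which are compatible with $j$ and natural in $y\in N(\C)_0$.

Define a functor $R:\D\lrar\PSh(\V)$ by
$$R(d)(v)=\Map_\Psi(L_\C(v),\widehat L_\D(d)).$$
The second equivalence in~\eqref{e:match}, and Corollary~\ref{c:faithful} for $\C$, give an equivalence of presheaves on $\V$
\begin{equation}\label{e:image}
R(\varphi y)\simeq\Map_\C(-,y),
\end{equation}
naturally in $y\in N(\C)_0$. So $R$ has the same essential image as the restricted Yoneda functor of $\C$, which is fully faithful. It remains to show that $R$ is fully faithful as well.

Fix $v\in\V$. By the first equivalence in~\eqref{e:match}, and Corollary~\ref{c:faithful} for $\D$, the functor $d\mapsto R(d)(v)$ is corepresented by $\varphi v$, with universal element $j$. There is therefore a functor $F:\V\lrar\D$ with $F(v)\simeq\varphi v$ and $R(d)\simeq\Map_\D(F-,d)$.

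The map $\Map_\C(-,v)\lrar R(Fv)$ induced by $F$ is classified by the universal element. Under~\eqref{e:image} this element corresponds to $\id_v$. So the map is an equivalence, and $F$ is fully faithful. The image of $F$ is dense in $\D$, and hence $R$ is fully faithful. The resulting equivalence $\C\simeq\D$ agrees with $\varphi$ on objects by~\eqref{e:image}.
\end{proof}

Together with Lemma~\ref{l:dense} this proves part (2) of the Main Theorem.

\subsection{Functors}

\begin{thm}\label{t:functors}
Let $k\geq6$, and let $\C$ and $\D$ be stable $\infty$-categories with $\C$ countably generated. To each exact functor $\varphi:N(\C)_{\leq k}\lrar N(\D)_{\leq k}$ one can associate an exact functor $F_\varphi:\C\lrar\D$ which agrees with $\varphi$ on $N(\C)_{\leq k-3}$. If $\varphi$ is the restriction of an exact functor $F$, then $F_\varphi\simeq F$.
\end{thm}
\begin{proof}
Choose an ample sequence in $\C$ containing the generators and let $\V$ be the full subcategory which it spans. By Lemma~\ref{l:generators} the restricted Yoneda functor $h:\C\lrar\Mod(\V)$ is exact. We also have an honest functor $L:\C\lrar\Fun(\Psi,\Spc_*)$.

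For $d\in\D$ the presheaf $\Map_\D(\varphi-,d)$ is additive. Let $L^\varphi(d)$ be the associated pointed local system. It is a functor of $d\in\D$, and we define $R:\D\lrar\PSh(\V)$ by
$$R(d)(v)=\Map^*_\Psi(L(v),L^\varphi(d)).$$
By Lemma~\ref{l:bimodule}, $\varphi$ induces a transformation $L(y)\lrar L^\varphi(\varphi y)$ between functors of $y\in\fc(N(\C)_{\leq k-3})$. This gives a transformation $\eta_y:h(y)\lrar R(\varphi y)$ between functors on the same $\infty$-category, and hence natural maps
\begin{equation}\label{e:adjoint}
\Map_\D(\varphi y,d)\lrar\Map(h(y),R(d)).
\end{equation}

Suppose first that $y=\Sigma v_m$, so that the target of~\eqref{e:adjoint} is $R(d)(y)$. The composite of~\eqref{e:adjoint} with the equivalence $r\circ j$ of Proposition~\ref{p:key} is $g\mapsto g\circ\varphi(\ell)$. This is an equivalence, because $\varphi$ preserves suspension squares. So~\eqref{e:adjoint} is an equivalence for all $y\in\V$.

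Naturality on the suspension squares of $\V$ now shows that $R$ lands in $\Mod(\V)$. Both sides of~\eqref{e:adjoint} therefore send pushouts in $y$ to pullbacks. The objects $y$ for which~\eqref{e:adjoint} is an equivalence are also closed under retracts, so they are all of $\C$.

This says that the left adjoint of $R$ is defined on the image of $h$, and that $\eta_y$ exhibits $\varphi y$ as its value on $h(y)$. Let $F_\varphi$ be the composite of $h$ with this left adjoint. Then $\eta$ is adjoint to an equivalence $F_\varphi\simeq\varphi$ of functors on $\fc(N(\C)_{\leq k-3})$. In particular $F_\varphi$ is exact.

If $\varphi$ is the restriction of $F$, then $\eta$ is the restriction of a transformation $h\lrar R\circ F$ defined on all of $\C$. Its adjoint is an equivalence $F_\varphi\simeq F$.
\end{proof}

This finishes the proof of the Main Theorem.

\subsection{The role of the hypotheses}

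\begin{example}\label{e:unstable}
For general $\infty$-categories no finite skeleton suffices. Let $k\geq2$ and let $Q$ be a poset whose classifying space is $S^{k+1}$. For $\beta\in H^{k+1}(S^{k+1};\ZZ)$ let $T_\beta\lrar S^{k+1}$ be the corresponding principal $K(\ZZ,k)$-fibration, and put $\C_\beta=Q\times_{S^{k+1}}T_\beta$. Then
$$N(\C_\beta)_p=N(Q)_p\times_{S^{k+1}}T_\beta.$$
So $N(\C_\beta)_{\leq k}$ depends only on the restriction of $T_\beta$ to the realization of $N(Q)_{\leq k}$. This is a $k$-dimensional complex, over which $T_\beta$ is trivial. Hence $N(\C_\beta)_{\leq k}\simeq N(\C_0)_{\leq k}$ for every $\beta$.

On the other hand, the classifying space of $\C_\beta$ is $T_\beta$. Its $k$-th homotopy group is $\ZZ$ when $\beta=0$ and is zero when $\beta$ is a generator. So these two $\infty$-categories are not equivalent.
\end{example}

\begin{rem}
Countability was used to build $B$ as a sequential colimit, which requires no coherence among the maps $s$. We do not prove anything about small stable categories which need uncountably many generators. In the presence of small coproducts the hypothesis is harmless for local questions. Any set of objects lies in the thick subcategory generated by their coproduct, and Theorem~\ref{t:existence} applies to that subcategory.
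\end{rem}

\end{document}
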